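\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Sup}{Sup}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\su}[2]{\mathrm{sup}_{#1}^{#2}\,}
\newcommand{\nf}[2]{\mathrm{inf}_{#1}^{#2}\,}
\newcommand{\kL}{\mathsf{L}}
\newcommand{\kW}{\mathsf{W}}
\newcommand{\kN}{\mathsf{N}}
\newcommand{\kF}{\mathsf{F}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\post}{\mathit{post}}
\newcommand{\col}{\mathit{col}}
\newcommand{\head}[1]{\medskip\par\noindent\textbf{#1}\ }

\title{The Logic of Least Possible Values:\\ Common Knowledge and Data Exchange\\ over the Natural Numbers and in Finite Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

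\begin{abstract}
The logic of data exchange of Baltag and Smets can name the least value of a variable that a group considers possible, but only when the number of such values is below a fixed cutoff. It has no common knowledge, and its values range over an arbitrary linear order. We remove the cutoff, add common knowledge, and axiomatize the result over the natural numbers and over finite models. Our language has terms for the \emph{infimum and supremum of the values} compatible with distributed knowledge, common knowledge, or any regular pattern of nested knowledge. It also has predicates, constants and arbitrary data-exchange events. A short base calculus is complete over the real unit interval. Adding ``infima are attained'' makes it complete for \emph{well-orders}. Adding further ``finite suprema are attained'' makes it complete for $\mathbb{N}\cup\{\infty\}$, and adding ``all suprema are attained'' makes it complete for \emph{finite models}. All four logics are decidable, and their static fragments are \textsc{ExpTime}-complete for predicates of bounded arity. With one unary function symbol, none of them is recursively axiomatizable.
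\end{abstract}

\section{Introduction}

What we know about a number is often a bound on it. A bidder may know that her rival offers at least a certain amount, and an intruder may know that a key lies in a certain range. Logics for knowing a value go back to Plaza \cite{Plaza}, and their conditional version was axiomatized by Wang and Fan \cite{WangFan}. Baltag and Smets combined them with distributed knowledge and with events in which agents read each other's databases \cite{BS24,BS25}. Their latest logic $LDAE$ \cite{BS26} orders the values linearly. It has terms $\mu_N x_A^\theta$ for the least value of $x$ that group $A$ considers possible given $\theta$, \emph{provided that there are at most $N$ such values}.

Three things are missing from that account. The first is \emph{plain minimization}, without the cutoff $N$. The authors say that they would prefer it, and that they were held back by the lack of a finite model property. The second is \emph{common knowledge}, which they postpone. The third is completeness for the \emph{intended domain}: their motivating examples are about natural numbers, whereas their semantics allows every bounded linear order.

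These problems are connected. Plain minima exist over well-orders and in finite models, but not in general. And in the presence of common knowledge, the choice of order changes even the validities that do not mention minima (Section~\ref{sec:examples}). So we need completeness theorems for well-founded and for finite structures. The usual tools do not supply them. Canonical models are not well-founded, and merging their states by filtration can create cycles in the order.

In this paper we solve the three problems together, for vocabularies with arbitrary predicates and constants. We use terms $\nf{A}{\theta}x$ and $\su{A}{\theta}x$ for the best bounds on $x$ that $A$ knows given $\theta$, and iterated versions of these, which include the best bounds that are commonly known. Our main result (Theorems~\ref{thm:static} and~\ref{thm:dynamic}) is that the obvious attainment principles are all that has to be added to a common base calculus:
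\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Added principles} & \textbf{Sound and complete for}\\
\hline
none & complete linear orders, and already $[0,1]$\\
infima are attained & well-orders\\
infima and suprema below $\top$ are attained & $\mathbb{N}\cup\{\infty\}$\\
infima and suprema are attained & finite models\\
\hline
\end{tabular}
\end{center}
The last line is a finite model property for the calculus with plain minima and maxima. All four logics are decidable. The completeness results also hold for the fragment that has only the groups used in \cite{BS26} and no iteration (Theorem~\ref{thm:plain}).

The proof uses a game in which one player builds a model and the other tries to force an infinite monotone sequence of values. Such a sequence may move between variables in complicated ways, while an attainment axiom speaks about a single term. The main step bridges this gap. We run a hypothetical winning strategy of the second player inside the canonical model, and take a minimal definable set of configurations closed under it. The attainment axioms then force every monotone choice of terms on this set to be constant, and a play that traverses all its finite paths defeats the strategy.

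Several ingredients come from earlier work. Satisfiability for temporal and description logics with order constraints over the integers was decided in \cite{DD,CKL,LOS,DQ}. The conditions on threads that we use, and the idea that they suffice on regular structures, come from \cite{DD,LOS,DQ}. Our decision procedure adapts that approach to finite models and to suprema that are not attained. We are not aware of complete proof systems for those logics over $\mathbb{N}$. Our selectors are close to the devices used by Ben-Amram \cite{BA} to build lexicographic ranking functions. The passage from definable to real well-foundedness is in the spirit of Doets' theorem for monadic theories of orders \cite{Doets}. Modalities read as infima and suprema are familiar from many-valued modal logic \cite{CMRR}. Finally, H.~Wang \cite{HWang} axiomatizes knowledge of values over $\mathbb{N}$ with successor, in a language without order or group knowledge.

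Two limits should be stated. Unlike \cite{BS26}, we have no function symbols other than constants, and Proposition~\ref{prop:fun} shows that our main theorems fail with them. Also, we bypass the question whether the cutoff logic itself has the finite model property, and go directly to the logic for which that property was wanted. None of our proofs depends on the theorems of \cite{BS25,BS26}.

\section{Motivating Examples}\label{sec:examples}

Alice bids $x$ and Bob bids $y$. It is common knowledge that each knows their own bid: $C(K_ax\wedge K_by)$. Write $\langle K_a\rangle$ for ``Alice considers it possible that''.

\head{Example 1: fear of being undercut} Suppose that
$$C\big(\langle K_a\rangle\, y<x\ \wedge\ \langle K_b\rangle\, x<y\big).$$
This holds if the states are all pairs of reals in $(0,1)$. It is impossible if bids are natural numbers, since following Alice's and Bob's doubts in turn gives an infinite descending sequence. A formal refutation should consider the \emph{least} possible bid of either agent. No cutoff is available here, since nothing limits the number of possible bids.

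\head{Example 2: fear of being outbid} Reverse both inequalities. The new assumption holds if the states are all pairs of natural numbers, but it has no finite model. Now add a commonly known ceiling: $C(x\leq c)\wedge c<\top$. The result has no model over $\mathbb{N}\cup\{\infty\}$, where $\top=\infty$. It still has a well-ordered model, with $c=\omega$. So the four classes in the table above have four different logics.

\head{Example 3: commonly known bounds} As in \cite{BS26}, let the states be the pairs of consecutive natural numbers. Alice knows a finite upper bound on $y$. She also knows a finite bound that Bob knows that she knows, and so on to any finite depth. Yet the best \emph{commonly known} upper bound on $y$ is $\infty$, a value that $y$ never takes. It becomes finite after a public announcement of $x\leq c$, for finite $c$. We want terms for such bounds, and laws for the way events change them.

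\section{Syntax and Semantics of $LVB$ and $LVBE$}

\noindent\textbf{Vocabulary}\ We fix a finite non-empty set of \emph{agents}, and countable sets of \emph{basic variables} $v$, \emph{constants} $c$ (including $\bot,\top$) and \emph{predicate symbols} $P$ of positive arity (including $=,\leq$). A \emph{group} is any set of agents. Unlike \cite{BS26}, we allow the empty group.

\head{Models} A \emph{value domain} is a structure $D$ for the constants and predicates in which $=$ is identity and $\leq$ is a complete linear order, with least element $\bot$ and greatest element $\top\neq\bot$. The other symbols are interpreted arbitrarily. A \emph{model} over $D$ has a non-empty set of states, an equivalence relation $\sim_a$ for each agent, and a value $s(v)\in D$ for each state $s$ and basic variable $v$. We put ${\sim_A}:=\bigcap_{a\in A}{\sim_a}$, so $\sim_\emptyset$ is the universal relation. The letter $\kappa$ ranges over four classes:
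\begin{center}
\begin{tabular}{ll}
$\kL$: all models; & $\kW$: models with a well-ordered domain;\\
$\kN$: models with domain $\mathbb{N}\cup\{\infty\}$, ordered as usual; & $\kF$: models with finitely many states and values.
\end{tabular}
\end{center}

\head{Syntax} The terms and formulas of the \emph{Logic of Value Bounds and Exchanges} $LVBE$ are given by
$$\begin{array}{lll}
x &::=& v \ \mid\ c \ \mid\ (\varphi\!\to\! x|x) \ \mid\ \nf{A}{\varphi}x \ \mid\ \su{A}{\varphi}x \ \mid\ \Inf\pi_q \ \mid\ \Sup\pi_q \ \mid\ e(x)\\[1mm]
\varphi &::=& Px_1\ldots x_n \ \mid\ \neg\varphi \ \mid\ \varphi\wedge\varphi
\end{array}$$
Here $q$ is a node of a pattern $\pi$, and $e$ is an event of an event model. Both are built from previously constructed expressions, as follows.

A \emph{pattern} $\pi$ has finitely many nodes, an \emph{output term} $x_q$ for each node $q$, and finitely many \emph{edges} $\eta=(q,A,\theta,q')$ from a node $q$ to a node $q'$, each labelled by a group $A$ and a formula $\theta$.

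An \emph{event model}, as in \cite{BS26}, is a finite set $E$ with equivalence relations $\sim_a$. Each $e\in E$ has a precondition formula $\pre_e$ and postcondition terms $\post_e(v)$, equal to $v$ for all but finitely many $v$. It also specifies for each agent $a$ the group $e(a)\ni a$ of sources that $a$ reads, with $e(a)=f(a)$ whenever $e\sim_af$. We put $e(A):=\bigcup_{a\in A}e(a)$.

The \emph{static} fragment $LVB$ omits the terms $e(x)$. An expression is \emph{plain} if neither patterns nor the empty group occur anywhere in it.

\head{Semantics} Constants, predicates and connectives are read as usual. The term $(\varphi\!\to\!x|y)$ has the value of $x$ if $\varphi$ holds, and that of $y$ otherwise. Next,
$$s(\su{A}{\theta}x):=\sup\{s'(x): s'\sim_As,\ s'\models\theta\},$$
and likewise for $\inf$, with $\sup\emptyset=\bot$ and $\inf\emptyset=\top$.

A \emph{run} of $\pi$ from $(q_0,s_0)$ is a sequence $(q_0,s_0),\ldots,(q_n,s_n)$, with $n\geq0$, such that for each $i<n$ some edge $(q_i,A,\theta,q_{i+1})$ has $s_i\sim_As_{i+1}$ and $s_{i+1}\models\theta$. Its \emph{output} is $s_n(x_{q_n})$. The values $s(\Sup\pi_q)$ and $s(\Inf\pi_q)$ are the supremum and infimum of the outputs of all runs from $(q,s)$.

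The \emph{update} of a model by $E$ has the same domain, and its states are the pairs $(s,e)$ with $s\models\pre_e$. We put $(s,e)(v):=s(\post_e(v))$, and $(s,e)\sim_a(s',f)$ iff $s\sim_{e(a)}s'$ and $e\sim_af$. Finally, $s(e(x))$ is $(s,e)(x)$ if $s\models\pre_e$, and $\top$ otherwise.

\head{Locality} An expression is \emph{$A$-local} if it is built, using only predicates, connectives and definition by cases, from constants and from terms $\nf{B}{\theta}x$ and $\su{B}{\theta}x$ with $B\subseteq A$ (and $\theta,x$ arbitrary). Its value is then the same at any two $\sim_A$-related states.

\subsection{Examples of Definable Operators}

The minimum and maximum of a finite non-empty set of terms are defined by cases. We also put
$$?_\varphi:=(\varphi\!\to\!\top|\bot),\qquad \langle K_A\rangle\varphi:=(\bot<\su{A}{\varphi}\top),\qquad K_A\varphi:=\neg\langle K_A\rangle\neg\varphi,$$
and $K_Ax:=(\nf{A}{\mathit{true}}x=\su{A}{\mathit{true}}x)$, where $\mathit{true}$ is $\top=\top$.

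\head{Common knowledge} Let $\pi$ have a single node $q$, with output $x$ and an edge $(q,\{a\},\mathit{true},q)$ for each $a\in A$. Then $\Inf\pi_q$ and $\Sup\pi_q$ are the best bounds on $x$ that are common knowledge in $A$. For $x={?_\varphi}$, the formula $\Inf\pi_q=\top$ is $C_A\varphi$. Other labels on the loops give the conditional common distributed knowledge of \cite{BS25}. Patterns with several nodes make the static language closed under updates, as regular programs do in \cite{LCC}.

\head{Dynamic modalities} Let $\varphi^e$ result from $\varphi$ by replacing each outermost atom $Px_1\ldots x_n$ with $Pe(x_1)\ldots e(x_n)$. Put $[e]\varphi:=\pre_e\to\varphi^e$ and $\langle e\rangle\varphi:=\pre_e\wedge\varphi^e$.

\head{Counting and cutoffs} Put $m_1:=\nf{A}{\theta}x$ and $m_{i+1}:=\nf{A}{\theta\wedge m_i<x}x$. The operators of \cite{BS26} are
$$|x|_A^\theta\leq N\ :=\ K_A\Big(\theta\to\bigvee_{i\leq N}x=m_i\Big),\qquad \mu_Nx_A^\theta\ :=\ \big((|x|_A^\theta\leq N)\!\to\!m_1|\bot\big).$$
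An atomic proposition $p$ can be read as $v_p=\top$, and completing the order of a model does not change the value of any expression of $LDAE$. So our logic over $\kL$ contains the function-free part of $LDAE$. Over $\kN$ we can say more: $\su{A}{\theta\wedge x<\top}x<\top$ states that, given $\theta$, the group can narrow $x$ down to \emph{finitely many} values.

\section{Axiomatization and Decidability}

Table~\ref{tab:static} gives the static calculi. The system $\mathbf{LVB}_\kL$ consists of parts (I)--(III), and
$$\mathbf{LVB}_\kW:=\mathbf{LVB}_\kL+(\mathrm{Min}),\quad
\mathbf{LVB}_\kN:=\mathbf{LVB}_\kW+(\mathrm{Bounded\ Max}),\quad
\mathbf{LVB}_\kF:=\mathbf{LVB}_\kW+(\mathrm{Max}).$$
For a pattern $\pi$ and a family $\overline y=(y_q)_q$ of terms indexed by its nodes, we write
$$\Phi_q(\overline y):=\max\big(\{x_q\}\cup\{\su{A}{\theta}y_{q'}:(q,A,\theta,q')\text{ is an edge of }\pi\}\big).$$
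The \emph{dual} of an axiom or rule reverses the order and exchanges $\sup,\Sup,\max$ with $\inf,\Inf,\min$.

\begin{table}[ht]
\centering
\begin{tabular}{lp{11cm}}
\hline
\textbf{(I)} & \textbf{Classical logic and order}\\
& tautologies and Modus Ponens; $x=x$; substitution of equals in the arguments of predicates; $\leq$ is a linear order; $\bot\leq x\leq\top$; $\bot\neq\top$\\
(Cases) & $\varphi\to(\varphi\!\to\!x|y)=x$, \qquad $\neg\varphi\to(\varphi\!\to\!x|y)=y$\\[1mm]
\textbf{(II)} & \textbf{Known bounds} (with their duals)\\
(Bound) & $\theta\to x\leq\su{A}{\theta}x$\\
(Best Bound) & from $\psi\wedge\theta\to x\leq y$ infer $\psi\to\su{A}{\theta}x\leq y$, for $A$-local $\psi,y$\\[1mm]
\textbf{(III)} & \textbf{Iterated bounds} (with their duals)\\
(Fixed Point) & $\Sup\pi_q=\Phi_q\big((\Sup\pi_{q'})_{q'}\big)$\\
(Induction) & from $\Phi_q(\overline y)\leq y_q$ for all nodes $q$, infer $\Sup\pi_q\leq y_q$\\[1mm]
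\textbf{(IV)} & \textbf{Attainment}\\
(Min) & $\theta\to\langle K_A\rangle(\theta\wedge x=\nf{A}{\theta}x)$\\
(Bounded Max) & $\theta\wedge\su{A}{\theta}x<\top\to\langle K_A\rangle(\theta\wedge x=\su{A}{\theta}x)$\\
(Max) & $\theta\to\langle K_A\rangle(\theta\wedge x=\su{A}{\theta}x)$\\
\hline
\end{tabular}
\caption{Axioms and rules of the systems $\mathbf{LVB}_\kappa$.}\label{tab:static}
\end{table}

Part (II) immediately gives the rule of \emph{Monotonicity}: from $\theta\to\theta'$ and $x\leq y$ infer $\su{A}{\theta}x\leq\su{A}{\theta'}y$. It also gives Necessitation for $K_A$.

\begin{theorem}[Completeness and Decidability of $\mathbf{LVB}_\kappa$]\label{thm:static}
For each $\kappa\in\{\kL,\kW,\kN,\kF\}$, the system $\mathbf{LVB}_\kappa$ is sound and complete for the static formulas valid in $\kappa$. For $\kL$ it suffices to use the order $[0,1]$, and for $\kW$ the order $\omega_1+1$. Validity in $\kappa$ is decidable. If there are at least two agents and the arities of predicates are bounded, it is \textsc{ExpTime}-complete.
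\end{theorem}
\begin{proof}
We check soundness here and prove the rest in Section~\ref{sec:static}. (Best Bound) preserves truth throughout a model because $\psi$ and $y$ are constant on $\sim_A$-classes. (Fixed Point) sorts the runs by their first edge. The premises of (Induction) imply, by induction on the length of runs, that each run from $(q,s)$ has output at most $s(y_q)$. Each attainment axiom says that a certain non-empty set of values has a least or greatest element, which is true in the domains concerned. Note that $\mathbf{LVB}_\kF$ is sound as soon as the domain is finite.
\end{proof}

Over $\kN$ we may also name the individual numbers.

\begin{corollary}
Add constants $\underline n$ that denote the numbers $n\in\mathbb{N}$. The resulting static logic over $\kN$ is decidable. It is axiomatized by adding to $\mathbf{LVB}_\kN$ the axioms $\underline0=\bot$, $\ \underline n<\underline{n+1}$ and $x\leq\underline n\vee\underline{n+1}\leq x$.
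\end{corollary}
\begin{proof}
Let $\varphi$ contain no numeral above $\underline N$. Let $\psi$ be the conjunction of the new axioms for $n\leq N$, with $x$ ranging over the basic variables and constants of $\varphi$. If $\varphi$ is consistent, then so is $\varphi\wedge K_\emptyset\psi$, which therefore has a model in $\kN$ with the numerals read as ordinary constants. From any such model, delete the values lying strictly between consecutive numerals up to $\underline N$. No variable or constant of $\varphi$ takes these values. The remaining set has order type $\omega+1$ and is closed under infima and suprema. So we obtain a model of $\varphi$ in which its numerals are standard. This also reduces satisfiability of $\varphi$ to that of $\varphi\wedge K_\emptyset\psi$ in $\kN$.
\end{proof}

For the dynamic logic we need the \emph{product pattern} $\pi\otimes E$. Its nodes are the pairs $(q,f)$ with $f\in E$, and the output of $(q,f)$ is $f(x_q)$. It has an edge $\big((q,f),\,f(A),\,\langle g\rangle\theta,\,(q',g)\big)$ whenever $(q,A,\theta,q')$ is an edge of $\pi$ and $f\sim_Ag$. The system $\mathbf{LVBE}_\kappa$ consists of $\mathbf{LVB}_\kappa$, over the full language, together with Table~\ref{tab:dynamic}.

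\begin{table}[ht]
\centering
\begin{tabular}{ll}
\hline
(Congruence) & from $x=y$ infer $e(x)=e(y)$\\
(Failure) & $\neg\pre_e\to e(x)=\top$\\
(Basic Terms) & $\pre_e\to e(v)=\post_e(v)$, \qquad $\pre_e\to e(c)=c$\\
(Case Update) & $\pre_e\to e(\varphi\!\to\!x|y)=(\varphi^e\!\to\!e(x)|e(y))$\\
(Bound Update) & $\pre_e\to e(\su{A}{\theta}x)=\max\{\su{e(A)}{\langle f\rangle\theta}f(x):f\sim_Ae\}$, and its dual\\
(Pattern Update) & $\pre_e\to e(\Sup\pi_q)=\Sup(\pi\otimes E)_{(q,e)}$, and its dual\\
\hline
\end{tabular}
\caption{Reduction laws for an event $e$ of an event model $E$.}\label{tab:dynamic}
\end{table}

\begin{theorem}[Completeness, Expressivity and Decidability of $\mathbf{LVBE}_\kappa$]\label{thm:dynamic}
For each $\kappa$, the system $\mathbf{LVBE}_\kappa$ is sound and complete for validity in $\kappa$. Every formula is provably equivalent to a static formula that can be computed from it, so validity is decidable.
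\end{theorem}
\begin{proof}
Again we check only soundness, leaving the rest to Section~\ref{sec:dynamic}. Each class is closed under non-empty updates, so (Congruence) preserves validity. For every group $A$, we have $(s,e)\sim_A(s',f)$ iff $s\sim_{e(A)}s'$ and $e\sim_Af$. Moreover, $(s',f)$ is a state satisfying $\theta$ iff $s'\models\langle f\rangle\theta$. This gives (Bound Update). It also shows that, if $s\models\pre_e$, then regrouping $(q_i,(s_i,f_i))$ as $((q_i,f_i),s_i)$ matches the runs of $\pi$ from $(q,(s,e))$ with the runs of $\pi\otimes E$ from $((q,e),s)$, preserving outputs. This gives (Pattern Update). The other laws restate the semantics.
\end{proof}

The empty group and the patterns are not needed to reason about formulas that do not contain them. The following is proved in Sections~\ref{sec:plain} and~\ref{sec:dynamic}.

\begin{theorem}[The Plain Fragment]\label{thm:plain}
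Every plain formula valid in $\kappa$ has a proof in $\mathbf{LVBE}_\kappa$ that consists of plain formulas.
\end{theorem}

Our restriction on the vocabulary cannot be dropped from Theorems~\ref{thm:static} and~\ref{thm:dynamic}.

\begin{proposition}\label{prop:fun}
With two agents and one uninterpreted unary function symbol $F$, the set of static formulas valid in $\kappa$ is not recursively enumerable, for any of the four classes $\kappa$.
\end{proposition}
\begin{proof}
We reduce the halting problem to satisfiability. Take a register machine with instructions for reset, increment, copy and jump-if-equal \cite{Cutland}, started with all registers zero. Let $v_1,\ldots,v_l$ hold its registers, with $F^n(\bot)$ representing $n$. Let $v_0$ hold one of the line labels $c_0,\ldots,c_p$, where $c_0$ is initial and $c_p$ is halting. One step is described by a tuple $\overline t(\overline v)$ of terms defined by cases. Let $\pi$ have nodes $q,q'$ with outputs $?_{v_0=c_p}$ and $\bot$, and edges $(q,\{a\},\overline v'=\overline t(\overline v),q')$ and $(q',\{b\},\overline v=\overline v',q)$. Consider
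$$\bigwedge_{i<j}c_i\neq c_j\ \wedge\ \overline v=(c_0,\bot,\ldots,\bot)\ \wedge\ \Sup\pi_q=\top\ \wedge\ K_\emptyset\Big(\bigwedge_{i\geq0}(K_av_i\wedge K_bv'_i)\wedge\bigwedge_{i\geq1}v_i<F(v_i)\Big).$$
If the machine halts, we get a model in any class. Take the pairs of configurations of the computation as states, with $a$ seeing the first and $b$ the second, and let $F$ act as successor on a long enough finite chain starting at $\bot$.

Conversely, in any model the successive visits of a run to $q$ follow the computation. Indeed, when a register holds $n$, each smaller number has already been held by some register. So $F^0(\bot)<\cdots<F^n(\bot)$, and equality tests are answered correctly. Some run has output $\top$, so the machine halts.
\end{proof}

\section{Completeness and Decidability Proofs for $LVB$}\label{sec:static}

Fix a class $\kappa$ and a static formula $\varphi_0$. We will define a game between Builder (she) and Challenger (he), and prove the following.

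\begin{proposition}\label{prop:main}
These are equivalent:
\begin{enumerate}
\item[(a)] $\varphi_0$ is consistent in $\mathbf{LVB}_\kappa$;
\item[(b)] Builder has a winning strategy;
\item[(c)] $\varphi_0$ has a model in $\kappa$, whose order is $[0,1]$ if $\kappa=\kL$ and $\omega_1+1$ if $\kappa=\kW$.
\end{enumerate}
\end{proposition}
\noindent The implication from (c) to (a) is soundness. The other two are proved in Sections~\ref{sec:ab} and~\ref{sec:bc}.

\subsection{The Game}

\noindent\textbf{Registers}\ Let $R$ consist of $\bot$, $\top$, all terms occurring anywhere in $\varphi_0$, and the following terms. For each $\Sup\pi_q$ occurring in $\varphi_0$, we add $\Sup\pi_{q'}$ for every node $q'$ of $\pi$, and we add
$$S_\eta:=\su{A}{\theta}\Sup\pi_{q''}\quad\text{ for every edge }\eta=(q',A,\theta,q'')\text{ of }\pi.$$
We do the same for $\Inf$. The set $R$ is closed under subterms, and its size $k$ is linear in the length of $\varphi_0$. Its elements are called \emph{registers}, and $R_A$ is the set of $A$-local registers. Note that $\bot,\top\in R_\emptyset$, and that $R_A\subseteq R_B$ if $A\subseteq B$.

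\head{Types} Consider the atoms formed from registers using $=$, $\leq$ and the predicates of $\varphi_0$. A \emph{type} $\Delta$ is a truth assignment to these atoms such that:
\begin{enumerate}
\item $\Delta$ satisfies all those instances of part (I), of (Bound) and of its dual that are Boolean combinations of these atoms;
\item each register $\Sup\pi_q$ equals in $\Delta$ the largest among $x_q$ and the $S_\eta$ with $\eta$ leaving $q$, and dually for $\Inf$.
\end{enumerate}
A type orders the registers by a total preorder. When we speak of a largest or least register with some property, ties are broken in a fixed way.

\head{Demands} Let $S=\su{A}{\theta}x$ be a register. The \emph{demands} on $S$ at a type $\Delta$ are:
\begin{itemize}
\item the \emph{loose} demands $(S,z)$, for $z\in R_A$ with $z<S$ in $\Delta$;
\item the \emph{exact} demand $(S,=)$, if $\kappa=\kF$ and $\bot<S$ in $\Delta$, or if $\kappa=\kN$ and $\bot<S<\top$ in $\Delta$.
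\end{itemize}
We call $A$ the group of the demand. In a given type, a register $y$ \emph{meets} the demand $(S,z)$ if $z<y$, and it meets $(S,=)$ if $y=S$.

\head{Answers and follow-ups} An \emph{answer} to such a demand is a type $\Delta'$ that agrees with $\Delta$ on all atoms over $R_A$, that satisfies $\theta$, and in which $x$ meets the demand.

If $x$ is $\Sup\pi_q$ and the output $x_q$ does not meet the demand in $\Delta'$, then the answer must also name an edge $\eta=(q,A',\theta',q')$ such that $S_\eta$ meets it. Such an edge exists by condition~2. In this case the answer has a \emph{follow-up}, which is a demand at $\Delta'$. The follow-up of $(S,=)$ is $(S_\eta,=)$. The follow-up of $(S,z)$ is $(S_\eta,z')$, where $z'$ is the largest register of $R_{A'}$ with $z'\leq z$ in $\Delta'$.

For a register $I=\nf{A}{\theta}x$ all these notions are dual, with one exception: the exact demand $(I,=)$ is available whenever $\kappa\neq\kL$ and $I<\top$ in $\Delta$.

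\head{Plays} Builder first chooses a type $\Delta_0$ satisfying $\varphi_0$. In round $i$, Challenger makes a demand at $\Delta_i$, with some group $A_i$, and Builder answers with $\Delta_{i+1}$. Challenger may either choose any demand afresh, or \emph{insist} on the follow-up of the last answer, if there is one. A player who cannot move loses.

\head{Threads} A \emph{thread} of an infinite play is a sequence of registers $z_i\in R_{A_i}$, defined from some round on. It is \emph{descending} if $z_{i+1}\leq z_i$ in $\Delta_{i+1}$ for all $i$, and \emph{ascending} if $z_{i+1}\geq z_i$ in $\Delta_{i+1}$ for all $i$. It is \emph{proper} if infinitely many of these inequalities are strict. An ascending thread $(z_i)$ is \emph{capped} if some descending thread $(y_i)$ has $z_i\leq y_i<\top$ in $\Delta_i$ for all large $i$. Challenger wins an infinite play iff one of the following holds:
\begin{enumerate}
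\item[(W1)] he insists in all but finitely many rounds;
\item[(W2)] $\kappa\neq\kL$ and there is a proper descending thread;
\item[(W3)] $\kappa=\kF$ and there is a proper ascending thread, or $\kappa=\kN$ and there is a capped proper ascending thread.
\end{enumerate}
This condition depends only on the tail of a play. It is recognized by a nondeterministic B\"uchi automaton with $O(k^2)$ states, which guesses the threads. By the B\"uchi--Landweber theorem \cite{BL}, in a game on a finite graph with an $\omega$-regular winning condition, one of the players has a \emph{finite-memory} winning strategy.

\subsection{From Consistency to a Winning Strategy}\label{sec:ab}

A \emph{theory} is a maximal $\mathbf{LVB}_\kappa$-consistent set $w$ of static formulas. It determines a type $\mathit{tp}(w)$. We write $w\approx_Aw'$ if $w$ and $w'$ contain the same $A$-local formulas. A formula is provable iff it belongs to all theories.

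\begin{lemma}[``Existence Lemma'']\label{lem:exist}
Let $w$ be a theory, and let $S=\su{A}{\theta}x$ and $I=\nf{A}{\theta}x$ be static terms, not necessarily registers.
\begin{enumerate}
\item If $y$ is $A$-local and $y<S$ in $w$, then some $w'\approx_Aw$ contains $\theta\wedge y<x$. The dual holds for $I$.
\item If $\kappa\neq\kL$ and $I<\top$ in $w$, then some $w'\approx_Aw$ contains $\theta\wedge x=I$.
\item If $\kappa=\kF$ and $\bot<S$ in $w$, or $\kappa=\kN$ and $\bot<S<\top$ in $w$, then some $w'\approx_Aw$ contains $\theta\wedge x=S$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) fails, then $\vdash\psi\wedge\theta\to x\leq y$ for some $A$-local $\psi\in w$. Then (Best Bound) gives $S\leq y$ in $w$, a contradiction. For (2) and (3), use (1) to pass to a theory containing $\theta$. Apply the attainment axiom there, and then apply (1) to the resulting formula $\langle K_A\rangle(\ldots)$.
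\end{proof}

Suppose now, towards a contradiction, that $\varphi_0$ is consistent and that Challenger has a finite-memory winning strategy.

\head{The strategy graph} A \emph{vertex} $u$ is a situation that arises under this strategy just after a move of Challenger. It records his memory state, the current type $\Delta_u$, his demand, with group $A_u$, and whether he is insisting. There is an edge $u\to u'$ if some answer of Builder at $u$, followed by his prescribed move, leads to $u'$. This graph is finite, and each of its infinite paths is the tail of a play won by Challenger.

\head{Traps} A \emph{configuration} is a pair $(u,w)$ with $\mathit{tp}(w)=\Delta_u$. Its \emph{successors} are the configurations $(u',w')$ with $u\to u'$ and $w\approx_{A_u}w'$. By Lemma~\ref{lem:exist}, every configuration has a successor. A \emph{trap} is a non-empty set $X$ of configurations that is closed under successors and is \emph{definable}: for each $u$ there is a formula $\chi_u$ such that, for all theories $w$, we have $(u,w)\in X$ iff $\chi_u\in w$. Since $\varphi_0$ is consistent, the set of all configurations is a trap.

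The \emph{graph of $X$} consists of the vertices that occur in $X$, and of the edges that come from a configuration in $X$ and one of its successors. Choose a trap $X$ whose graph $G$ has as few edges as possible. Every vertex of $G$ has an outgoing edge, so \emph{every trap contained in $X$ has the same graph $G$}. In particular $G$ is strongly connected, since restricting $X$ to the vertices reachable in $G$ from a given vertex yields a trap.

\head{Selectors} A \emph{selector} $r$ assigns to each vertex $u$ of $G$ a register $r(u)\in R_{A_u}$. It is \emph{descending} if $r(u')\leq r(u)$ in $\Delta_{u'}$ for each edge $u\to u'$ of $G$. \emph{Ascending} selectors are defined dually, and a selector is \emph{level} if it is both. We compare selectors pointwise, in the types $\Delta_u$. The constant selectors $\bot$ and $\top$ are level.

\begin{lemma}[``Selector Lemma'']\label{lem:selector}
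Let $\kappa\neq\kL$.
\begin{enumerate}
\item Every descending selector $r$ is level. Moreover, there are a trap $X'\subseteq X$ and an $\emptyset$-local term $d$ such that $r(u)=d$ in $w$ for all $(u,w)\in X'$.
\item Let $r$ be an ascending selector and $y$ a level selector with $r\leq y$. If $\kappa=\kF$, or if $\kappa=\kN$ and $y<\top$ at every vertex, then $r$ is level.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $d:=\min_u\nf{\emptyset}{\chi_u}r(u)$, where $u$ ranges over $G$, and let
$$X':=\{(u,w)\in X: r(u)=d\text{ in }w\}.$$
By the dual of (Bound), $d\leq r(u)$ in $w$ for all $(u,w)\in X$. To see that $X'\neq\emptyset$, take any $(u_0,w_0)\in X$. If $d=\top$ in $w_0$, this configuration is in $X'$. Otherwise $d=\nf{\emptyset}{\chi_u}r(u)<\top$ in $w_0$ for some $u$, and Lemma~\ref{lem:exist}(2) gives a theory $w$ with $(u,w)\in X'$.

Let $(u',w')$ be a successor of $(u,w)\in X'$. The formula $r(u)=d$ is $A_u$-local, so it belongs to $w'$. Hence $d\leq r(u')\leq r(u)=d$ in $w'$. Thus $X'$ is a trap, and $r(u')=r(u)$ along every edge of its graph. That graph is $G$.

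(2) By (1) applied to $y$, we may assume that $y(u)=d$ throughout $X$, with $d$ an $\emptyset$-local term. Then $\vdash\chi_u\to r(u)\leq d$, and so $\vdash\su{\emptyset}{\chi_u}r(u)\leq d$. If $\kappa=\kN$, these suprema are therefore below $\top$ in every theory occurring in $X$. So Lemma~\ref{lem:exist}(3) lets us repeat the proof of (1) dually, with the term $\max_u\su{\emptyset}{\chi_u}r(u)$.
\end{proof}

Since $G$ is strongly connected, it has an infinite path $\gamma=u_0u_1\ldots$ that traverses every finite path of $G$ infinitely often. A thread of $\gamma$ may use different registers at different visits to the same vertex. The next lemma shows that this freedom is of no help.

\begin{lemma}[``Thread Lemma'']\label{lem:thread}
The path $\gamma$ satisfies neither (W2) nor (W3).
\end{lemma}
\begin{proof}
Let $\kappa\neq\kL$ and let $(z_i)$ be a descending thread. We show that some level selector $r$ has $z_i=r(u_i)$ in $\Delta_{u_i}$ for all large $i$. Then the thread is not proper.

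For a level selector $r$, each of the relations $z_i\leq r(u_i)$ and $z_i<r(u_i)$ persists once it holds. Choose a level selector $r$ that is maximal subject to $r(u_i)\leq z_i$ for all $i$. This is possible since $\bot$ qualifies and there are finitely many selectors. If $z_i=r(u_i)$ for some $i$, we are done. So suppose that $r(u_i)<z_i$ for all $i$.

Along an edge $u\to u'$, we \emph{round down} a register $z\in R_{A_u}$ to the largest $z'\in R_{A_{u'}}$ with $z'\leq z$ in $\Delta_{u'}$. This map is monotone, because $\Delta_u$ and $\Delta_{u'}$ agree on $R_{A_u}$. Composing such maps gives $\lfloor z\rfloor_p$ for each finite path $p$ of $G$ from $u$, including the empty path. Call $z$ \emph{safe at $u$} if, for every such path $p$, with last vertex $u'$, we have $r(u')<\lfloor z\rfloor_p$ in $\Delta_{u'}$.

The register $r(u)$ is unsafe at $u$. Let $p_u$ be a path witnessing that the largest unsafe register at $u$ is unsafe. By monotonicity, $p_u$ is a witness for every unsafe register at $u$. Whenever $\gamma$ traverses $p_u$ from time $i$ to time $j$, we have $r(u_j)<z_j\leq\lfloor z_i\rfloor_{p_u}$, so $z_i$ is safe at $u$. Hence every vertex $u$ has a safe register. Let $r^+(u)$ be the least one.

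Rounding down preserves safety, so $r^+$ is a descending selector. By Lemma~\ref{lem:selector}(1) it is level. We have just seen that $r^+(u_i)\leq z_i$ for infinitely many $i$, and by persistence this holds for all $i$. But $r<r^+$ at every vertex, contradicting the choice of $r$. This excludes (W2).

Now let $(z_i)$ be ascending. If $\kappa=\kF$, put $y:=\top$. If $\kappa=\kN$ and the thread is capped, then by the first part its cap eventually agrees with a level selector $y$. As $\gamma$ visits each vertex infinitely often, $y<\top$ at every vertex. In both cases $z_i\leq y(u_i)$ for all $i$, after dropping an initial segment. Choose a minimal level selector $r\leq y$ with $z_i\leq r(u_i)$ for all $i$, and repeat the argument with the order reversed. If $z_i<r(u_i)$ for all $i$, it produces an ascending selector $r^-<r\leq y$ with $z_i\leq r^-(u_i)$ infinitely often. By Lemma~\ref{lem:selector}(2), $r^-$ is level, contradicting the choice of $r$. So the thread is not proper.
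\end{proof}

\begin{lemma}[``Insistence Lemma'']\label{lem:insist}
The path $\gamma$ does not satisfy (W1).
\end{lemma}
\begin{proof}
Suppose it does. Then Challenger insists at every vertex of $G$. A follow-up keeps the direction ($\sup$ or $\inf$), the kind (loose or exact) and the pattern of the previous demand. So these are the same throughout $G$. We treat $\sup$. The case of $\inf$ is dual, using part (2) of Lemma~\ref{lem:exist} instead of part (3). The demand at $u$ is then on a register $S_u=\su{A_u}{\theta_u}\Sup\pi_{q_u}$, which is $S_\eta$ for some edge $\eta$ of a fixed pattern $\pi$.

\smallskip\noindent\emph{Claim.} After replacing $X$ by a smaller trap if necessary, there are $A_u$-local terms $z_u$ with the following properties, for every $(u,w)\in X$. First, $z_u<S_u$ in $w$. Second, if $w'\approx_{A_u}w$ contains $\theta_u$ and $z_u<\Sup\pi_{q_u}$, then:
\begin{enumerate}
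\item[(i)] $x_{q_u}\leq z_u$ in $w'$;
\item[(ii)] for each edge $\eta$ leaving $q_u$ with $z_u<S_\eta$ in $w'$, there is $(u',w')\in X$ such that $S_{u'}$ is the term $S_\eta$ and $z_{u'}\leq z_u$ in $w'$.
\end{enumerate}

If the demands are loose, let $(S_u,z_u)$ be the demand at $u$. For $w'$ as above, Builder can answer with $\mathit{tp}(w')$. Every such answer leads to a configuration $(u',w')\in X$, where Challenger insists. So the answer has a follow-up, which gives (i). Builder may name any edge $\eta$ as in (ii), and this gives (ii).

If the demands are exact, then $u\mapsto S_u$ is a level selector. By Lemma~\ref{lem:selector}(1) we may assume that $S_u=d$ throughout $X$, with $d$ an $\emptyset$-local term. Let every $z_u$ be the $\emptyset$-local term
$$b:=\max_{x\in R}\ \su{\emptyset}{x<d}x.$$
Provably $b\leq d$, and every register that is below $d$ is at most $b$. Let $(u,w)\in X$. If $\su{\emptyset}{x<d}x=d$ in $w$ for some $x$, then Lemma~\ref{lem:exist}(3) applies, because the exact demand on $S_u=d$ is available. It gives a theory containing $x<d\wedge x=d$, which is absurd. So $b<d$ in $w$. Now let $w'$ be as in the Claim. In $w'$, the registers $\Sup\pi_{q_u}$, $x_{q_u}$ and $S_\eta$ (for $\eta$ leaving $q_u$) are all at most $d$. So each of them exceeds $b$ iff it equals $d$, that is, iff it meets the demand. Properties (i) and (ii) now follow as in the loose case. This proves the Claim.

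\smallskip
We use the terms $z_u$ to bound $\Sup\pi$ by (Induction). For the edges $\eta$ and nodes $q$ of $\pi$, put
\begin{align*}
y_\eta&:=\min\big(\{S_\eta\}\cup\{(\chi_u\!\to\!z_u|\top): S_u\text{ is the term }S_\eta\}\big),\\
y_q&:=\max\big(\{x_q\}\cup\{y_\eta:\eta\text{ leaves }q\}\big).
\end{align*}
By (Fixed Point), $\vdash y_q\leq\Sup\pi_q$. We show that
\begin{equation}\label{eq:pre}
\vdash\su{A}{\theta}y_{q'}\leq y_\eta\qquad\text{for every edge }\eta=(q,A,\theta,q').
\end{equation}
The left side is at most $S_\eta$ by Monotonicity. It remains to see that it is at most $z_u$ in $w$, whenever $(u,w)\in X$ and $S_u$ is $S_\eta$. By Lemma~\ref{lem:exist}(1), it suffices to show $y_{q'}\leq z_u$ in each $w'\approx_Aw$ containing $\theta$. This is clear if $\Sup\pi_{q'}\leq z_u$ in $w'$. Otherwise $x_{q'}\leq z_u$ by (i). Also, for each edge $\eta'$ leaving $q'$, either $y_{\eta'}\leq S_{\eta'}\leq z_u$, or (ii) gives $y_{\eta'}\leq z_{u'}\leq z_u$. This proves \eqref{eq:pre}.

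By \eqref{eq:pre} we have $\vdash\Phi_q(\overline y)\leq y_q$ for all $q$, so (Induction) gives $\vdash\Sup\pi_q\leq y_q$. Monotonicity and \eqref{eq:pre} then give $\vdash S_\eta\leq y_\eta$ for all $\eta$. Hence $S_u\leq z_u$ in $w$ for every $(u,w)\in X$, contradicting the Claim.
\end{proof}

By Lemmas~\ref{lem:thread} and~\ref{lem:insist}, $\gamma$ is the tail of a play that follows Challenger's strategy and that he loses. This contradiction proves that (a) implies (b) in Proposition~\ref{prop:main}.

\subsection{From a Winning Strategy to a Model}\label{sec:bc}

Fix a finite-memory winning strategy for Builder. The finite plays that follow it and end with her move form a finitely branching tree $T$. Each node $t$ carries a type $\Delta_t$, whose order we write $\leq_t$. If Challenger's move at $t$ has group $A$, the resulting node is an \emph{$A$-child} of $t$. Up to isomorphism of labelled trees, $T$ has only finitely many subtrees $T_t$. No infinite branch satisfies (W1), (W2) or (W3).

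\head{Walks} A \emph{cell} is a pair $(t,x)\in T\times R$. We draw an arc from $(t,x)$ to $(t,y)$ if $y\leq_tx$, and call it \emph{strict} if $y<_tx$. If $t'$ is an $A$-child of $t$ and $z\in R_A$, we also draw non-strict \emph{crossing} arcs in both directions between $(t,z)$ and $(t',z)$. The \emph{weight} of a walk is its number of strict arcs.

\begin{lemma}\label{lem:return}
If there is a walk from $(t,x)$ to $(t,y)$, then $y\leq_tx$. If its weight is positive, then $y<_tx$.
\end{lemma}
\begin{proof}
We use induction on the number of crossing arcs. If there are none, use transitivity. Otherwise, let $t'$ be a visited node at maximal distance from $t$. A maximal stretch of the walk at $t'$ is entered from and left to the same neighbour $t''$, through registers on which $\Delta_{t'}$ and $\Delta_{t''}$ agree. Replace this detour by a single arc at $t''$. That arc is strict if the detour had positive weight.
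\end{proof}

\begin{lemma}[``Rank Lemma'']\label{lem:rank}
Let $\kappa\neq\kL$. There are countable ordinals $\rho_t(x)$ such that $\rho_t(x)\leq\rho_t(y)$ iff $x\leq_ty$, and such that $\rho_t$ and $\rho_{t'}$ agree on $R_A$ whenever $t'$ is an $A$-child of $t$. If $\kappa=\kN$, then $\rho_t(x)$ is finite whenever $x<_t\top$. If $\kappa=\kF$, then all the $\rho_t(x)$ have a common finite bound.
\end{lemma}
\begin{proof}
\emph{Well-foundedness.} Suppose that some infinite walk has infinite weight. By Lemma~\ref{lem:return} it visits each node only finitely often. So there is a branch $t_0t_1\ldots$ such that, for each $i$, the walk eventually stays in $T_{t_i}$. For large $i$, let $z_i$ be the register through which it crosses from $t_i$ to $t_{i+1}$ for the last time. Apply Lemma~\ref{lem:return} at $t_{i+1}$ to the part of the walk between two consecutive last crossings. It shows that $(z_i)$ is a proper descending thread, which is impossible.

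So we may define, by well-founded recursion, $\rho_t(x)$ as the supremum of all $\rho_{t'}(y)+1$ such that some walk of positive weight leads from $(t,x)$ to $(t',y)$. These ordinals are countable, since there are countably many cells. They do not increase along arcs, and they decrease along strict arcs. This gives the first assertion. For the other two it suffices to bound the weights of walks. Let $\kappa\in\{\kN,\kF\}$.

\smallskip\emph{Nested intervals.} An \emph{interval} is a triple $(t,x,y)$ with $x<_ty$, where we also require $y<_t\top$ if $\kappa=\kN$. A \emph{step} leads from it to $(t',x',y')$ if $t'$ is an $A$-child of $t$, if $x',y'\in R_A$, and if $x\leq_tx'<_ty'\leq_ty$. The step is \emph{shrinking} if $x<_tx'$ or $y'<_ty$.

In an infinite sequence of steps, the upper ends form a descending thread and the lower ends form an ascending thread, which is capped if $\kappa=\kN$. Neither is proper, so only finitely many steps are shrinking. In fact there is a uniform bound $h$ on the number of shrinking steps in a sequence. Otherwise, some sequence would contain two intervals with the same registers and isomorphic subtrees, with a shrinking step between them, and this part could be repeated forever.

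\smallskip\emph{Claim.} If every sequence of steps from the interval $(t,x,y)$ has at most $j$ shrinking steps, then every walk inside $T_t$ from $(t,y)$ to $(t,x)$ has weight at most $k^{j+1}$.

We use induction on the length of the walk, for all intervals and all $j$ at once. Cut the walk at its visits to $t$. Each piece is an arc at $t$ or an excursion into the subtree of a child. By Lemma~\ref{lem:return}, fewer than $k$ pieces have positive weight. An excursion of positive weight determines a step to some $(t',x',y')$ and a shorter walk inside $T_{t'}$ from $(t',y')$ to $(t',x')$. If only one piece has positive weight, its weight is at most $k^{j+1}$ by the induction hypothesis. If several do, then all the steps just described are shrinking, again by Lemma~\ref{lem:return}. So each piece has weight at most $k^j$. This proves the Claim.

\smallskip
Now take a walk from a cell $(t,y)$ at depth $n$, with $y<_t\top$ if $\kappa=\kN$. In the latter case all its cells are below $\top$, since otherwise it could be continued to $(t,\top)$, contradicting Lemma~\ref{lem:return}. Extend the walk through the register $\bot$ so that it ends at the root. Cut it at its first crossing to each proper ancestor of $t$. This leaves $n+1$ parts, each of which starts and ends at some node $t'$ and stays inside $T_{t'}$. So the total weight is at most $(n+1)k^{h+1}$, and $\rho_t(y)$ is finite. If $\kappa=\kF$, this applies to $\top$ at the root, from which every cell can be reached.
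\end{proof}

Ranks take care of the order, but two unrelated cells of equal rank may disagree on the other predicates. We resolve this with finitely many colours.

\head{Colours} Consider structures for the predicates of $\varphi_0$ other than $=$ and $\leq$. There is a finite such structure $\mathfrak C$, with universe $\{0,\ldots,m-1\}$, that has the following property. If $\mathfrak H$ has at most $k$ elements, then every embedding of a (possibly empty) substructure of $\mathfrak H$ into $\mathfrak C$ extends to $\mathfrak H$. Indeed, this follows from finitely many extension axioms, and these hold in almost all finite structures \cite{Fagin}.

Each type $\Delta_t$ defines such a structure on the registers modulo $=_t$. Going down the tree, choose embeddings $c_t$ of these structures into $\mathfrak C$, so that $c_t$ and $c_{t'}$ agree on $R_A$ whenever $t'$ is an $A$-child of $t$. Call $x$ \emph{interior} at $t$ if $\bot<_tx<_t\top$. For $\kappa\neq\kL$, put
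$$\sigma_t(x):=m\cdot\rho_t(x)+c_t(x)\ \text{ for interior }x,\qquad \sigma_t(x):=0\ \text{ for }x=_t\bot.$$
On the registers below $\top$, the maps $\sigma_t$ have all the properties stated in Lemma~\ref{lem:rank}. For interior $x$, the remainder of $\sigma_t(x)$ modulo $m$ is $c_t(x)$.

\head{The value domain} We now define an order $D$, a colouring $\col:D\to\mathfrak C$, and the valuations $\nu:R\to D$ that are \emph{admissible} for a node $t$. The endpoints of $D$ get the colours $c_t(\bot)$ and $c_t(\top)$, which do not depend on $t$. An admissible $\nu$ must send $\bot,\top$ to the endpoints and satisfy
$$\nu(x)\leq\nu(y)\ \text{ iff }\ x\leq_ty,\qquad\qquad\col(\nu(x))=c_t(x).$$
The colours of the other points, and the further requirements on $\nu$, depend on $\kappa$.
\begin{itemize}
\item[$\kL$:] $D=[0,1]$, and every colour is dense. There is no further requirement.
\item[$\kW$:] $D=\omega_1+1$. For $0<\alpha<\omega_1$, let $\ell(\alpha)$ be the last exponent in the Cantor normal form of $\alpha$, and let $\col(\alpha):=\ell(\alpha)\bmod m$. We require $\ell(\nu(x))=\sigma_t(x)$ for interior $x$.
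\item[$\kN$:] $D=\mathbb{N}\cup\{\infty\}$ and $\col(n):=n\bmod m$ for $0<n<\infty$. For $x<_t\top$, the \emph{offsets} $\nu(x)-\sigma_t(x)$ must be multiples of $m$ that are non-decreasing along $\leq_t$.
\item[$\kF$:] $D=\{0,\ldots,M\}$, where $M$ exceeds all the $\sigma_t(x)$, and $\col(n):=n\bmod m$ for $0<n<M$. We require $\nu(x)=\sigma_t(x)$ for $x<_t\top$.
\end{itemize}
A predicate of $\varphi_0$ other than $=,\leq$ holds of a tuple in $D$ iff it holds in $\mathfrak C$ of its colours. So a valuation admissible for $t$ makes true exactly the atoms that are true in $\Delta_t$.

To obtain suprema that are not attained, we must be able to push values above a given threshold $d<\top$ in $D$. For $\kappa\in\{\kL,\kW\}$, call a register $y$ \emph{high} if $\nu(y)>d$. For $\kappa=\kN$, call it high if $y=_t\top$ or its offset exceeds $d$. In each case a high register has value above $d$.

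\begin{lemma}[``Extension Lemma'']\label{lem:ext}
The root has an admissible valuation. If $\nu$ is admissible for $t$ and $t'$ is an $A$-child of $t$, then some $\nu'$ admissible for $t'$ agrees with $\nu$ on $R_A$.

Suppose moreover that $\kappa\neq\kF$, that $z\in R_A$, and that all $y\in R_A$ with $z<_ty$ are high for $\nu$. Then we can make all registers $y$ with $z<_{t'}y$ high for $\nu'$.
\end{lemma}
\begin{proof}
A register that equals a member of $R_A$ at $t'$ gets the value of that member. Each remaining register $y$ lies in a gap between two consecutive members $z^-<z^+$ of $R_A$. We fill each gap separately. The root is treated in the same way, with the single gap $\bot<\top$. For $\kF$ there is nothing to choose.

For $\kL$ and $\kW$, take any $\beta$ with $\nu(z^-)\leq\beta<\nu(z^+)$. For $\kL$, density lets us place the registers of the gap between $\beta$ and $\nu(z^+)$, with the right order and colours. For $\kW$, put $\nu'(y):=\beta+\omega^{\sigma_{t'}(y)}$. These ordinals exceed $\beta$, are correctly ordered, and have the required last exponents. They are below $\nu(z^+)$, because that ordinal is either $\omega_1$ or has last exponent $\sigma_{t'}(z^+)>\sigma_{t'}(y)$. For the final assertion, use $\beta=\max(\nu(z^-),d)$ in all gaps above $z$.

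For $\kN$, give $y$ the offset of $z^+$ if $z^+<\top$. In the gap just below $\top$, use a multiple of $m$ that exceeds $d$ and all other offsets. The offsets remain non-decreasing and $\sigma_{t'}$ is strictly increasing, so $\nu'$ is admissible. Each new register is high if the upper end of its gap is high.
\end{proof}

\head{The pseudo-model} A \emph{pseudo-model} is like a model, except that it has a primitive equivalence relation $\approx_A$ for each group. We require that ${\approx_B}\subseteq{\approx_A}$ for $A\subseteq B$, and that $\approx_\emptyset$ is universal. Static expressions are interpreted using these relations.

Fix an admissible valuation $\nu_0$ for the root. Let $\Omega$ be the set of valuations that are admissible for some node and agree with $\nu_0$ on $R_\emptyset$. Put $\nu\approx_A\nu'$ iff they agree on $R_A$. Constants in $R$ are interpreted by $\nu_0$, and a basic variable $v\in R$ has value $\nu(v)$ at $\nu$. Other symbols are interpreted arbitrarily. This makes $\Omega$ a pseudo-model, which is finite if $\kappa=\kF$.

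\begin{lemma}[``Truth Lemma'']\label{lem:truth}
The value of each register $x$ at each $\nu\in\Omega$ is $\nu(x)$.
\end{lemma}
\begin{proof}
We first prove a claim in which all registers, including those in conditions and outputs, are evaluated directly by the valuations.

\smallskip\emph{Claim.} Let $S=\su{A}{\theta}x$ be a register and let $d<\nu(S)$. Then some $\nu'\approx_A\nu$ satisfies $\theta$ and has $\nu'(x)>d$. If $x$ is $\Sup\pi_q$, we can arrange that some run from $(q,\nu')$ has output above $d$. The dual holds for $\inf$.

Let $\nu$ be admissible for $t$. Challenger will make one demand at $t$ and then insist as long as he can. Since Builder's strategy is winning, this stops after finitely many rounds. We extend $\nu$ along the resulting path of $T$ by Lemma~\ref{lem:ext}, and let $\nu'$ be the first new valuation. If $x$ is $\Sup\pi_q$, the edges named by Builder turn the new valuations into a run from $(q,\nu')$, whose output term meets the last demand.

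If $(S,=)$ is available, Challenger starts with it. Then every register that meets one of the successive demands has value $\nu(S)>d$, as required.

Otherwise, since $\bot<_tS$, either $\kappa\in\{\kL,\kW\}$, or $\kappa=\kN$ and $S=_t\top$. In both cases all registers $y\geq_tS$ are high for the threshold $d$. Challenger starts with $(S,z)$, where $z$ is the largest register of $R_A$ strictly below $S$. All members of $R_A$ above $z$ are high. So by Lemma~\ref{lem:ext}, we can make all registers above $z$ high at the next node. If there is a follow-up $(S_\eta,z')$ with group $A'$, then each member of $R_{A'}$ above $z'$ is above $z$, and hence high. So the same step can be repeated. Every register that meets one of the successive demands is then high, and has value above $d$.

For $I=\nf{A}{\theta}x$ with $\nu(I)<d$, the exact demand is available unless $\kappa=\kL$. For $\kL$ the construction is symmetric under reversing the order. This proves the Claim.

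\smallskip
The lemma now follows by induction on terms. Basic variables, constants and definitions by cases are immediate. Let $S=\su{A}{\theta}x$. If $\nu'\approx_A\nu$ satisfies $\theta$, then $\nu'(x)\leq\nu'(S)=\nu(S)$ by condition~1 on types. So $\nu(S)$ is an upper bound of the relevant values, and by the Claim it is the least one.

For $\Sup\pi_q$, the induction hypothesis covers all terms in the labels and outputs of $\pi$. If a run passes from $(q,\nu)$ to $(q',\nu')$ through an edge $\eta$, then
$$\nu(\Sup\pi_q)\geq\nu(S_\eta)=\nu'(S_\eta)\geq\nu'(\Sup\pi_{q'}).$$
Together with $x_{q'}\leq\Sup\pi_{q'}$, this shows that $\nu(\Sup\pi_q)$ bounds the outputs of all runs from $(q,\nu)$. Now let $d<\nu(\Sup\pi_q)$. By condition~2 on types, either $d<\nu(x_q)$, or $d<\nu(S_\eta)$ for some edge $\eta$ leaving $q$. In the first case the run of length zero has output above $d$. In the second case the Claim supplies such a run. The terms $\inf$ and $\Inf$ are dual.
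\end{proof}

It remains to make the group relations into intersections without losing finiteness. We use a variant of the copying constructions known for intersection modalities (cf.\ \cite{Vak}), in which the information of a group is split into additive shares among its members.

\begin{lemma}[``Sharing Lemma'']\label{lem:share}
A static formula that is satisfied in a pseudo-model $\Omega$ is satisfied in a model with the same value domain. This model has finitely many states if $\Omega$ is finite.
\end{lemma}
\begin{proof}
Take an abelian group $H$ with $|H|\geq|\Omega|$, finite if $\Omega$ is. For each non-empty $A$, choose $k_A:\Omega\to H$ with $k_A(\nu)=k_A(\nu')$ iff $\nu\approx_A\nu'$. The new states are the pairs $(\nu,g)$, where $g$ assigns an element $g(A,a)\in H$ to each pair with $a\in A$, subject to
$$\sum_{a\in A}g(A,a)=k_A(\nu)\qquad\text{for all non-empty }A.$$
Basic variables are evaluated as at $\nu$. Put $(\nu,g)\sim_a(\nu',g')$ iff $g(A,a)=g'(A,a)$ for all $A\ni a$.

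If $(\nu,g)\sim_B(\nu',g')$, then $\nu\approx_B\nu'$: sum the shares of $B$ if $B\neq\emptyset$. Conversely, let $(\nu,g)$ be a state and let $\nu\approx_B\nu'$. For $A\subseteq B$ we have $k_A(\nu)=k_A(\nu')$, so we keep the shares of $A$. For $A\not\subseteq B$, we correct the sum by changing the share of one agent in $A\setminus B$. This yields a state $(\nu',g')\sim_B(\nu,g)$. So steps and runs both project to and lift from $\Omega$. By induction, each static expression has the same value at $(\nu,g)$ as at $\nu$.
\end{proof}

The type at the root satisfies $\varphi_0$, so $\varphi_0$ holds at $\nu_0$ by Lemma~\ref{lem:truth}. Lemma~\ref{lem:share} now gives the model required in (c). This completes the proof of Proposition~\ref{prop:main}.

\head{Proof of Theorem~\ref{thm:static}} Completeness is the implication from (a) to (c). By the equivalence of (b) and (c), satisfiability is decided by solving the game.

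If arities are bounded, there are polynomially many atoms, so the game has exponentially many positions. A B\"uchi automaton with $n$ states can be converted into a deterministic parity automaton with $2^{O(n\log n)}$ states and $O(n)$ priorities \cite{Piterman}. We thus obtain a parity game of exponential size with polynomially many priorities. A parity game of size $s$ with $p$ priorities is solvable in time $s^{O(p)}$, which gives the upper bound.

For the lower bound, the propositional logic of knowledge and common knowledge over equivalence relations is \textsc{ExpTime}-complete for two or more agents, and it has the finite model property \cite{HM}. Hence reading $p$ as $v_p=\top$ embeds it in each of our four logics. \qed

\subsection{The Plain Fragment}\label{sec:plain}

We prove Theorem~\ref{thm:plain} for static formulas. Let $\varphi_0$ be plain, and consistent in the restriction of $\mathbf{LVB}_\kappa$ to plain formulas. Let $n$ be its \emph{depth}, that is, the nesting depth of $\inf$ and $\sup$ in it. We show that $\varphi_0$ has a model in $\kappa$.

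The \emph{cost} of a finite sequence of non-empty groups is the least number of consecutive blocks into which it can be cut so that the groups in each block share an agent. Cutting greedily is optimal, so costs up to $n$ can be tracked with finite memory. Modify the game by forbidding Challenger to raise the cost of $A_0,A_1,\ldots$ above $n$.

\emph{Builder wins the modified game.} Repeat Section~\ref{sec:ab} with plain theories. The path $\gamma$ now has bounded cost and visits every vertex of $G$ infinitely often. So some agent $a$ belongs to $A_u$ for all $u$ in $G$. Lemma~\ref{lem:selector} uses only that $\emptyset\subseteq A_u$ for all these $u$, so it holds with $\{a\}$ in place of $\emptyset$. Lemma~\ref{lem:thread} is unchanged, and (W1) cannot hold since there are no follow-ups.

\emph{Her strategy yields a model.} Lemmas~\ref{lem:return}--\ref{lem:ext} apply to its tree without change. As states take the pairs $(t,\nu)$, where $\nu$ is admissible for $t$ and agrees with $\nu_0$ on $R_\emptyset$. Put $(t,\nu)\approx_A(t',\nu')$ iff $\nu,\nu'$ agree on $R_A$ and all groups on the path between $t$ and $t'$ include $A$. This is a pseudo-model. If $A\neq\emptyset$ and $(t,\nu)\approx_A(t',\nu')$, then $\mathit{cost}(t')\leq\mathit{cost}(t)+1$, since $t'$ is reached from an ancestor of $t$ by at most one block.

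It follows by induction that every register $x$ of depth at most $n-\mathit{cost}(t)$ has value $\nu(x)$ at $(t,\nu)$. In the step for $\sup$ or $\inf$, the inequality on costs makes the induction hypothesis available at all $\approx_A$-related states. Also $\mathit{cost}(t)<n$, so every demand is allowed at $t$, and the Claim in Lemma~\ref{lem:truth} supplies witnesses at $A$-children of $t$.

Thus $\varphi_0$ holds at the root, and Lemma~\ref{lem:share} gives a model over $D$. If $\kappa=\kF$, this model may have infinitely many states. But its domain is finite, so $\varphi_0$ is consistent in the full system $\mathbf{LVB}_\kF$, and it has a finite model by Theorem~\ref{thm:static}. \qed

\section{Completeness and Decidability Proofs for $LVBE$}\label{sec:dynamic}

Call a term \emph{reducible} if it is provably equal to a static term in $\mathbf{LVBE}_\kappa$, and call a formula reducible if it is provably equivalent to a static formula. The reduction follows the plan of \cite{BS26}.

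\begin{lemma}[Replacement]\label{lem:replace}
Every static constructor respects provable equality and equivalence. Hence static constructors preserve reducibility.
\end{lemma}
\begin{proof}
For predicates, connectives and cases, use part (I) of Table~\ref{tab:static}. For $\sup$, use Monotonicity. Suppose that $\pi'$ results from $\pi$ by replacing outputs and conditions with provably equal or equivalent ones. Then the two patterns have provably equal terms $\Phi_q(\overline y)$. So by (Fixed Point), the family $(\Sup\pi'_q)_q$ satisfies the premises of (Induction) for $\pi$. This gives $\vdash\Sup\pi_q\leq\Sup\pi'_q$, and the converse is symmetric. The cases of $\inf$ and $\Inf$ are dual.
\end{proof}

\begin{lemma}[Reduction]\label{lem:reduce}
Every term and every formula is reducible.
\end{lemma}
\begin{proof}
First suppose that all preconditions and postconditions of $E$ are reducible. We show by induction on a static term $x$ that $e(x)$ is reducible for all $e\in E$. By Table~\ref{tab:dynamic} we have $\vdash e(x)=(\pre_e\!\to\!y|\top)$ for a suitable term $y$. This term is built by static constructors from constants, from conditions of $E$, and from terms $f(z)$ with $f\in E$ and $z$ a proper subterm of $x$. So the induction hypothesis and Lemma~\ref{lem:replace} apply.

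Now use induction on arbitrary expressions. Lemma~\ref{lem:replace} handles the static constructors. For $e(x)$, the conditions of its event model are reducible, and $\vdash x=x'$ for some static $x'$. By (Congruence), $\vdash e(x)=e(x')$, and $e(x')$ is reducible by the first paragraph.
\end{proof}

\head{Proof of Theorems~\ref{thm:dynamic} and~\ref{thm:plain}} A valid formula is provably equivalent to a static one. The latter is valid by soundness, and hence provable by Theorem~\ref{thm:static}. The reduction is effective, which gives decidability. Since $e(A)\supseteq A$, the reduction of a plain formula involves only plain expressions. So Theorem~\ref{thm:plain} follows from its static case in Section~\ref{sec:plain}. \qed

\section{Conclusions and Future Work}

We have axiomatized and decided the logic of plain minimization, common knowledge and data exchange over the natural numbers, over finite models, over well-orders and over the real unit interval. For this language, the whole difference between these four semantics lies in which infima and suprema are attained.

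Some questions remain. Our reduction of dynamic formulas is not efficient, and we have not determined the exact complexity of the dynamic logics. We also have no axiomatization over $\mathbb{Z}\cup\{\pm\infty\}$, where the first step of the Selector Lemma fails because a selector may be unbounded in both directions. Finally, Proposition~\ref{prop:fun} leaves room for restricted uses of function symbols. It would be useful to know how much arithmetic can be added before axiomatizability is lost.

\begin{thebibliography}{99}

\bibitem{BS24} A.~Baltag and S.~Smets (2024): \emph{Logics for Data Exchange and Communication}. Advances in Modal Logic 15, College Publications, pp.~147--169.

\bibitem{BS25} A.~Baltag and S.~Smets (2025): \emph{Group Knowledge of Hypothetical Values}. TARK 2025, EPTCS 437, pp.~135--154.

\bibitem{BS26} A.~Baltag and S.~Smets (2026): \emph{The Logic of Data Access and Data Exchanges}. AiML 2026, arXiv:2606.31858.

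\bibitem{BA} A.~M. Ben-Amram (2010): \emph{Size-Change Termination, Monotonicity Constraints and Ranking Functions}. Logical Methods in Computer Science 6(3:2).

\bibitem{LCC} J.~van Benthem, J.~van Eijck and B.~Kooi (2006): \emph{Logics of Communication and Change}. Information and Computation 204(11), pp.~1620--1662.

\bibitem{BL} J.~R. B\"uchi and L.~H. Landweber (1969): \emph{Solving Sequential Conditions by Finite-State Strategies}. Transactions of the AMS 138, pp.~295--311.

\bibitem{CMRR} X.~Caicedo, G.~Metcalfe, R.~Rodr\'iguez and J.~Rogger (2017): \emph{Decidability of Order-Based Modal Logics}. Journal of Computer and System Sciences 88, pp.~53--74.

\bibitem{CKL} C.~Carapelle, A.~Kartzow and M.~Lohrey (2016): \emph{Satisfiability of ECTL$^*$ with Constraints}. Journal of Computer and System Sciences 82(5), pp.~826--855.

\bibitem{Cutland} N.~Cutland (1980): \emph{Computability: An Introduction to Recursive Function Theory}. Cambridge University Press.

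\bibitem{DD} S.~Demri and D.~D'Souza (2007): \emph{An Automata-Theoretic Approach to Constraint LTL}. Information and Computation 205(3), pp.~380--415.

\bibitem{DQ} S.~Demri and K.~Quaas (2025): \emph{Constraint Automata on Infinite Data Trees: From CTL$(\mathbb{Z})$/CTL$^*(\mathbb{Z})$ to Decision Procedures}. Logical Methods in Computer Science 21(2:16).

\bibitem{Doets} K.~Doets (1989): \emph{Monadic $\Pi^1_1$-Theories of $\Pi^1_1$-Properties}. Notre Dame Journal of Formal Logic 30(2), pp.~224--240.

\bibitem{Fagin} R.~Fagin (1976): \emph{Probabilities on Finite Models}. Journal of Symbolic Logic 41(1), pp.~50--58.

\bibitem{HM} J.~Y. Halpern and Y.~Moses (1992): \emph{A Guide to Completeness and Complexity for Modal Logics of Knowledge and Belief}. Artificial Intelligence 54, pp.~319--379.

\bibitem{LOS} N.~Labai, M.~Ortiz and M.~\v{S}imkus (2020): \emph{An ExpTime Upper Bound for $\mathcal{ALC}$ with Integers}. Proceedings of KR 2020.

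\bibitem{Piterman} N.~Piterman (2007): \emph{From Nondeterministic B\"uchi and Streett Automata to Deterministic Parity Automata}. Logical Methods in Computer Science 3(3:5).

\bibitem{Plaza} J.~Plaza (2007): \emph{Logics of Public Communications}. Synthese 158, pp.~165--179. First published in 1989.

\bibitem{Vak} D.~Vakarelov (1991): \emph{Modal Logics for Knowledge Representation Systems}. Theoretical Computer Science 90, pp.~433--456.

\bibitem{HWang} H.~Wang (2026): \emph{Knowing-Value Logic with Successor Arithmetic}. AiML 2026, arXiv:2606.31891.

\bibitem{WangFan} Y.~Wang and J.~Fan (2014): \emph{Conditionally Knowing What}. Advances in Modal Logic 10, College Publications, pp.~569--587.

\end{thebibliography}
\end{document}
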